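\documentclass[11pt]{amsart}

\usepackage[top=25mm, bottom=25mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{The Poisson boundary of convergence groups by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Azemar's theorem on the Poisson boundary of a finitely generated convergence group, for random walks with finite entropy and finite logarithmic moment. Instead of building an action on a hyperbolic space, we count directly: the set of group elements whose shadow contains a given boundary point grows at most linearly in the word metric.
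\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on a countable group $G$, and let $g_1,g_2,\ldots$ be independent elements of $G$ with law $\mu$. The products
$$w_n:=g_1g_2\cdots g_n$$
form the random walk driven by $\mu$, and the \emph{Poisson boundary} of $(G,\mu)$ is the measure space recording all of its behaviour at infinity. For a non-elementary hyperbolic group, Kaimanovich \cite{Kaimanovich} identified this space with the Gromov boundary, provided that $\mu$ has finite entropy and finite logarithmic moment.

Convergence groups, introduced by Gehring and Martin \cite{GM}, retain only the dynamics of such a boundary action. A countable group $G$ of homeomorphisms of a compact metrizable space $M$ (possibly acting with a kernel) is a \emph{convergence group} on $M$ if every sequence of distinct elements has a subsequence which converges to a constant locally uniformly outside one point. Gekhtman, Gerasimov, Potyagailo and Yang \cite[Section 9]{GGPY} showed that in the non-elementary case $M$ carries a unique $\mu$-stationary measure, which makes it a quotient of the Poisson boundary. Azemar \cite[Theorems 1.1 and 1.2]{Azemar} then proved the following two results.

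\begin{theorem}\label{theo:compactification}
Let $G$ be a non-elementary convergence group on a compact metrizable space $M$. There is a compact metrizable topology on $G\cup M$, inducing the given topology on $M$ and the discrete one on $G$, in which the random walk driven by any generating measure converges almost surely to a point of $M$.
\end{theorem}

\begin{theorem}\label{theo:poisson}
Let $G$ be a finitely generated non-elementary convergence group on a compact metrizable space $M$. Let $\mu$ be a generating probability measure on $G$ with finite entropy and finite logarithmic moment for the word metric, and let $\nu$ be the $\mu$-stationary probability measure on $M$. Then $(M,\nu)$ is the Poisson boundary of $(G,\mu)$.
\end{theorem}

Here \emph{non-elementary} means that $G$ is infinite and preserves no set of one or two points. (Infiniteness is implicit in \cite{Azemar}: Theorem \ref{theo:poisson} fails for a finite group permuting three points.) A measure is \emph{generating} if its support generates $G$ as a group. The action is also assumed minimal in \cite{Azemar}, but we will not need this.

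Azemar's proof of Theorem \ref{theo:poisson} passes through a hyperbolic space. It takes the hyperbolic quasimetric on triples of points of $M$ built by Bowditch \cite{Bowditch2} and Sun \cite{Sun}, and applies the theorem of Maher and Tiozzo \cite{MT} on actions with a WPD element. It then constructs a homeomorphism between part of the Gromov boundary and part of $M$, and shows that the remainder is negligible. Chawla, Forghani, Frisch and Tiozzo \cite{CFFT} have since removed the moment condition from the theorem of Maher and Tiozzo, by means of pivotal times. Their result also concerns the Gromov boundary, so reaching $M$ from it still requires the construction and the comparison.

The proof given here, under Azemar's hypotheses, uses none of these tools. Take a metric $d$ on $G\cup M$ and, for $p\in M$, consider the set
$$R_\epsilon(p):=\{g\in G\mid d(g^{-1},g^{-1}p)\ge\epsilon\},$$
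which plays the role of a ray from the identity to $p$. Since $\nu$ has no atoms, $w_n$ is very likely to lie on the ray to its own limit. Our main step, Proposition \ref{prop:count}, is that a ray contains $O(n)$ elements of word length at most $n$. The reason is that, of any two distant elements of the ray, one has gone past the other, while a single step in the Cayley graph can only go past boundedly many of them. So the limit point determines $w_n$ up to $o(n)$ entropy, and the theorem follows.

The counting argument is the contribution of this paper. The other ingredients are known, and we prove them because the proofs are short. The compactification $G\cup M$ is implicit in work of Bowditch \cite{Bowditch} and appears in \cite{Gerasimov,Azemar,BCZZ}. The condition $g\in R_\epsilon(p)$ says that $p$ lies in the shadow of $g$ defined by Blayac, Canary, Zhu and Zimmer \cite{BCZZ}. The proof that the walk converges follows \cite[Theorem 2.4]{Kaimanovich}, the entropy criterion is from \cite[Section 4]{Kaimanovich}, and our rays are a one-sided version of the strips of \cite[Section 6]{Kaimanovich}. Finally, we write the convergence property in a form modelled on Behrstock's inequality \cite{Behrstock}, which Bestvina, Bromberg and Fujiwara \cite{BBF} use in a similar way to order large projections.

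\section{Preliminaries}

\subsection{Random walks}

We work on the space of increments $(\Omega,\P):=(G^\N,\mu^\N)$, with shift $\sigma$, and our walks start at the identity $e$. A \emph{boundary map} is a measurable map $\zeta$ from $\Omega$ to a standard Borel $G$-space such that $\zeta=g_1(\zeta\circ\sigma)$ almost surely. Iterating, we get
\begin{equation}\label{eq:shift}
w_n^{-1}\zeta=\zeta\circ\sigma^n,
\end{equation}
so $w_n^{-1}\zeta$ has the same law as $\zeta$ and is independent of $X_n:=(g_1,\ldots,g_n)$. The targets of boundary maps, equipped with these laws, are the \emph{$\mu$-boundaries}. The \emph{Poisson boundary} is the maximal one, meaning that every other boundary map is almost surely a measurable function of its boundary map. See \cite[Section 1]{Kaimanovich} for the usual equivalent definitions.

We write $H(\cdot\mid\cdot)$ for conditional Shannon entropy, and $H(\mu):=\E[-\log\mu(g_1)]$. We will use one direction of the conditional entropy criterion.

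\begin{lemma}[Kaimanovich]\label{lemma:criterion}
Assume $H(\mu)<\infty$. If a boundary map $\xi$ satisfies $H(w_n\mid\xi)=o(n)$, then the corresponding $\mu$-boundary is the Poisson boundary.
\end{lemma}

\begin{proof}
Let $\zeta$ be any boundary map. By \eqref{eq:shift} and the independence of the increments,
$$H(g_{i+1}\mid X_i,\zeta)=H(g_{i+1}\mid X_i,\zeta\circ\sigma^i)=H(g_1\mid\zeta),$$
and likewise $H(X_n\mid w_n,\zeta)=H(X_n\mid w_n,\zeta\circ\sigma^n)=H(X_n\mid w_n)$. Hence the chain rule gives
\begin{equation}\label{eq:chain}
nH(g_1\mid\zeta)=H(X_n\mid\zeta)=H(w_n\mid\zeta)+H(X_n\mid w_n),
\end{equation}
where all terms are finite. Applying this to the boundary maps $\xi$ and $(\xi,\zeta)$ and subtracting,
$$0\le n\bigl(H(g_1\mid\xi)-H(g_1\mid\xi,\zeta)\bigr)\le H(w_n\mid\xi)=o(n).$$
So the difference vanishes, and \eqref{eq:chain} gives $H(X_n\mid\xi)=H(X_n\mid\xi,\zeta)$ for every $n$. That is, $X_n$ and $\zeta$ are independent given $\xi$. Thus $\E[f(\zeta)\mid X_n,\xi]=\E[f(\zeta)\mid\xi]$ for every bounded Borel function $f$. The left side tends to $f(\zeta)$ as $n\to\infty$, so $\zeta$ is almost surely a function of $\xi$.
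\end{proof}

\subsection{Convergence groups}

From now on $G$ is a non-elementary convergence group on $M$, and $\mu$ is generating. A sequence $(k_n)$ of distinct elements of $G$ \emph{collapses from $a$ to $b$}, where $a,b\in M$ may coincide, if for all open sets $U\ni a$ and $V\ni b$ we have
$$k_n(M\setminus U)\subset V\quad\text{for all large }n.$$
The convergence property says that every sequence of distinct elements has a collapsing subsequence. The inclusion above is equivalent to $k_n^{-1}(M\setminus V)\subset U$, so $(k_n^{-1})$ then collapses from $b$ to $a$. We denote by $\Prob(M)$ the compact metrizable space of Borel probability measures on $M$, with the weak-$*$ topology.

\begin{lemma}\label{lemma:collapse}
If $(k_n)$ collapses from $a$ to $b$, and $m_n\to m$ in $\Prob(M)$ with $m(\{a\})=0$, then $k_nm_n\to\delta_b$.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, choose an open set $U\ni a$ with $m(\overline U)<\epsilon$. For any open set $V\ni b$ and all large $n$ we have $k_nm_n(V)\ge m_n(M\setminus U)>1-\epsilon$.
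\end{proof}

A measure $\nu\in\Prob(M)$ is \emph{$\mu$-stationary} if $\nu=\sum_g\mu(g)g\nu$. Such measures exist because $M$ is compact.

\begin{lemma}\label{lemma:atoms}
A $\mu$-stationary measure on $M$ has no atoms.
\end{lemma}

\begin{proof}
Otherwise the atoms of maximal mass form a finite nonempty set $A$. Stationarity forces $g^{-1}A\subset A$, hence $gA=A$, whenever $\mu(g)>0$. So $A$ is $G$-invariant, and $|A|\ge3$. As $G$ is infinite, it contains a collapsing sequence $(k_n)$, and there are distinct $p,q\in A$ such that $k_np$ and $k_nq$ have the same limit. This is impossible, since $k_np$ and $k_nq$ are distinct points of the finite set $A$.
\end{proof}

\section{Random walks on convergence groups}

\subsection{Compactification of $G$}

Fix a non-atomic measure $\lambda\in\Prob(M)$, for instance one given by Lemma \ref{lemma:atoms}. Put $\lambda_g:=g\lambda$ for $g\in G$ and $\lambda_p:=\delta_p$ for $p\in M$. Let $G\cup\{\infty\}$ be the one-point compactification of $G$. We give $\Gb:=G\cup M$ the topology induced by the equivariant injection
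$$\Gb\to\Prob(M)\times(G\cup\{\infty\}),\qquad g\mapsto(\lambda_g,g),\quad p\mapsto(\lambda_p,\infty).$$
Then $\Gb$ is metrizable, $G$ acts on it by homeomorphisms, $M$ keeps its topology, and the points of $G$ are isolated. By Lemma \ref{lemma:collapse}, a sequence collapsing from $a$ to $b$ converges to $b$ in $\Gb$. So every sequence in $\Gb$ has a convergent subsequence, and $\Gb$ is compact.

The choice of $\lambda$ is irrelevant: if $\nu\in\Prob(M)$ is non-atomic, $(k_n)\subset G$ and $p\in M$, then
\begin{equation}\label{eq:convergence}
k_n\to p\quad\Longleftrightarrow\quad k_n\nu\to\delta_p.
\end{equation}
Indeed, by passing to subsequences it suffices to check this for constant sequences, where both sides fail, and for sequences collapsing to a point $b$, where both sides say that $p=b$.

\begin{proof}[Proof of Theorem \ref{theo:compactification}]
Only the convergence of the walk remains to be proved. Let $\nu$ be $\mu$-stationary. For each continuous $f$ on $M$, the integrals $\int f\,d(w_n\nu)$ form a bounded martingale. Using a countable dense set of such $f$, we see that $w_n\nu$ converges almost surely.

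The semigroup generated by the support of $\mu$ is infinite, as otherwise it would be a finite group equal to $G$. Almost surely each of its elements occurs as $w_i^{-1}w_j$ for some $i<j$, so $(w_n)$ takes infinitely many values and has a collapsing subsequence. By Lemmas \ref{lemma:collapse} and \ref{lemma:atoms}, the limit of $w_n\nu$ is therefore a point mass $\delta_\xi$, and $w_n\to\xi$ by \eqref{eq:convergence}.
\end{proof}

The limit $\xi:=\lim w_n$ is a boundary map, because the action on $\Gb$ is continuous. Letting $n\to\infty$ in $\nu=\E[w_n\nu]$ shows that $\xi$ has law $\nu$. In particular, the stationary measure is unique.

\subsection{Rays in $G$}

Fix a metric $d$ inducing the topology of $\Gb$. For $g\in G$ we define the metric \emph{seen from $g$} by
$$d_g(x,y):=d(g^{-1}x,g^{-1}y),$$
so that the rays from the introduction are $R_\epsilon(p)=\{g\in G\mid d_g(e,p)\ge\epsilon\}$. We first see that the walk is usually on the ray to its limit.

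\begin{lemma}\label{lemma:onray}
There is a function $\eta$ with $\eta(\epsilon)\to0$ as $\epsilon\to0$ such that $\P[w_n\notin R_\epsilon(\xi)]\le\eta(\epsilon)$ for all $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, the point $w_n^{-1}\xi$ has law $\nu$ and is independent of $w_n^{-1}$. Hence
$$\P[d(w_n^{-1},w_n^{-1}\xi)<\epsilon]\le\eta(\epsilon):=\sup_{z\in\Gb}\nu\{p\in M\mid d(z,p)<\epsilon\}.$$
The supremum tends to $0$ because $\Gb$ is compact and $\nu$ has no atoms.
\end{proof}

To count the elements of a ray we use the convergence property in the following form.

\begin{lemma}\label{lemma:dichotomy}
Let $r>0$ and let $S\subset G$ be finite. There is a finite set $F\subset G$ such that, whenever $g,h\in G$ and $g^{-1}h\notin F$,
\begin{enumerate}
\item[(a)] every $z\in\Gb$ satisfies $d_g(z,h)<r$ or $d_h(z,g)<r$;
\item[(b)] $d_g(hs,h)<r$ for every $s\in S$.
\end{enumerate}
\end{lemma}

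\begin{proof}
Decreasing $r$, we may assume that the $r$-ball around each $s\in S$ is $\{s\}$. We claim that for all but finitely many $k\in G$,
\begin{equation}\label{eq:dichotomy}
d(ky,k)<r\quad\text{or}\quad d(y,k^{-1})<r\qquad\text{for every }y\in\Gb.
\end{equation}
Suppose that this fails for distinct elements $k_n$ and points $y_n$. After taking a subsequence, $(k_n)$ collapses from some $a$ to some $b$, and $y_n\to y$ and $k_ny_n\to y'$. Since $k_n^{-1}\to a$ and $k_n\to b$, we have $y\ne a$ and $y'\ne b$. The measure $\lambda_y$ is either non-atomic or equal to $\delta_y$, so it gives no mass to $a$. Lemma \ref{lemma:collapse} then yields $\lambda_{y'}=\lim k_n\lambda_{y_n}=\delta_b$. This forces $y'=b$, a contradiction.

Let $F$ consist of $S^{-1}$ and the exceptions to \eqref{eq:dichotomy}, and put $k=g^{-1}h$. Taking $y=h^{-1}z$ gives (a). Taking $y=s$ gives (b), as the second alternative would mean $k=s^{-1}\in F$.
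\end{proof}

Assume now that $G$ has a finite symmetric generating set $S$, and let $|\cdot|$ be the word length.

\begin{proposition}\label{prop:count}
For every $\epsilon>0$ there is $C>0$ such that, for all $p\in M$ and $n\ge0$, the ray $R_\epsilon(p)$ has at most $C(n+1)$ elements of word length at most $n$.
\end{proposition}

\begin{proof}
Put $r:=\epsilon/5$ and take $F$ from Lemma \ref{lemma:dichotomy}. For $x\in G$, consider the elements of the ray which $x$ has \emph{passed} on the way to $p$,
$$P(x):=\{g\in R_\epsilon(p)\mid d_g(x,p)<2r\}.$$

We first show that $|P(xs)\setminus P(x)|\le2|F|$ for $s\in S$. At most $|F|$ elements $g$ satisfy $g^{-1}x\in F$. Let $Q$ be the set of the remaining elements of $P(xs)\setminus P(x)$. For $g\in Q$ we have, by (b),
$$2r\le d_g(x,p)\le d_g(x,xs)+d_g(xs,p)<3r,\qquad d_g(e,p)\ge5r.$$
So the three points $e,x,p$ are pairwise at $d_g$-distance at least $2r$. If $g,h\in Q$ and $g^{-1}h\notin F$, then two of these three points satisfy the same alternative in (a). They are then at distance less than $2r$ for $d_g$ or for $d_h$, which is impossible. Hence $Q\subset gF$ for any $g\in Q$, and $|Q|\le|F|$. Since $P(e)$ is empty, induction on word length gives
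$$|P(x)|\le2|F|\,|x|\qquad\text{for all }x\in G.$$

Now let $A$ be the set of elements of $R_\epsilon(p)$ of length at most $n$. By (a) with $z=p$, every pair $(g,h)\in A\times A$ satisfies
$$h\in gF,\qquad g\in P(h),\qquad\text{or}\qquad h\in P(g).$$
Counting the pairs of each kind gives $|A|^2\le|A|\,|F|\,(1+2n+2n)$, so $|A|\le(4n+1)|F|$.
\end{proof}

\subsection{The Poisson boundary of convergence groups}

It remains to turn the count into an entropy bound.

\begin{proof}[Proof of Theorem \ref{theo:poisson}]
By Lemma \ref{lemma:criterion}, it suffices to show that $H(w_n\mid\xi)=o(n)$. The entropy and moment hypotheses say that the nonnegative random variables
$$Y_i:=-\log\mu(g_i),\qquad Z_i:=\log(1+|g_i|)$$
are integrable. Fix $\epsilon>0$. By Proposition \ref{prop:count}, the sums $\sum_{g\in R_\epsilon(p)}(1+|g|)^{-3}$ are bounded uniformly in $p$. So there is $c=c(\epsilon)\in(0,1/2]$ such that, with $\mu^{*n}$ the law of $w_n$, the function
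$$q_p(g):=\tfrac12\mu^{*n}(g)+c\,\one_{R_\epsilon(p)}(g)\,(1+|g|)^{-3}$$
has total mass at most $1$ on $G$ for all $p$ and $n$. Gibbs' inequality, applied conditionally on $\xi$, gives $H(w_n\mid\xi)\le\E[-\log q_\xi(w_n)]$.

Let $E$ be the event $w_n\notin R_\epsilon(\xi)$. On $E$ we use the first term of $q_\xi$ and the bound $\mu^{*n}(w_n)\ge\prod_i\mu(g_i)$. Outside $E$ we use the second term and the bound $1+|w_n|\le n\max_i(1+|g_i|)$. We obtain
$$-\log q_\xi(w_n)\le\log(n^3/c)+\one_E\sum_{i\le n}Y_i+3\max_{i\le n}Z_i.$$
For any $t>0$ we have $\one_EY_i\le t\one_E+(Y_i-t)^+$ and $\max_{i\le n}Z_i\le t+\sum_{i\le n}(Z_i-t)^+$. Taking expectations and using Lemma \ref{lemma:onray},
$$\limsup_{n\to\infty}\frac{H(w_n\mid\xi)}{n}\le t\,\eta(\epsilon)+\E[(Y_1-t)^+]+3\,\E[(Z_1-t)^+].$$
The right side tends to $0$ if we let $\epsilon\to0$ and then $t\to\infty$.
\end{proof}

\section{Applications}

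Two further known facts follow quickly from the same setup. They need neither finite generation nor any entropy or moment condition.

\subsection{Conical limit points}

A point $p\in M$ is \emph{conical} if there are $a\ne b$ in $M$ and a sequence $(k_n)\subset G$ with $k_np\to a$ and $k_nq\to b$ for all $q\in M\setminus\{p\}$. The following is proved in \cite[Theorem 9.14]{GGPY} and again in \cite{Azemar}.

\begin{corollary}
Almost surely, the limit $\xi$ of the random walk is conical.
\end{corollary}

\begin{proof}
By Lemma \ref{lemma:onray} and Fatou's lemma, almost surely there is $\epsilon>0$ such that $w_n\in R_\epsilon(\xi)$ for infinitely many $n$. Along a subsequence of these times, $(w_n)$ collapses from some $b$ to $\xi$, and $w_n^{-1}\xi$ converges to some $a$. Then $(w_n^{-1})$ collapses from $\xi$ to $b$, and $d(a,b)=\lim d(w_n^{-1}\xi,w_n^{-1})\ge\epsilon$.
\end{proof}

\subsection{The Dirichlet problem}

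A function $u$ on $G$ is \emph{$\mu$-harmonic} if $u(g)=\sum_h\mu(h)u(gh)$ for all $g$. We recover the following result of \cite[Section 4.2]{Azemar}.

\begin{corollary}
Every continuous function $f$ on $M$ has a continuous extension to $\Gb$ which is $\mu$-harmonic on $G$.
\end{corollary}

\begin{proof}
Put $u(g):=\int f\,d(g\nu)$. This is harmonic by stationarity, and it extends $f$ continuously by \eqref{eq:convergence}.
\end{proof}

\end{document}
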